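\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bD}{{\bar D}}
\newcommand{\uC}{{\underline C}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cone}{\mathfrak C}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Schilder's theorem for sticky-reflecting Brownian motion with boundary diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sample path large deviation principle of Casteras, Monsaingeon and Nenna for sticky-reflected Brownian motion with boundary diffusion in a half-space, for all values of the parameters and all starting points.
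The process is written as a Brownian motion run with two random clocks.
The upper bound holds because the clocks range over a compact set, and the lower bound because an arbitrarily small normal drift controls them.
The static principle and its explicit cost follow by contraction.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Schilder's theorem says that a Brownian motion slowed down by a factor $\eps$ obeys, as $\eps\to0$, a Large Deviation Principle (LDP) whose rate function is the kinetic energy $\frac12\int_0^1|\dot\omega_t|^2\rd t$.
For a general diffusion, the corresponding rate function identifies the intrinsic distance of the process \cite{Varadhan} and the optimal transport problem to which its Schr\"odinger problem converges \cite{Leonard}.

Casteras, Monsaingeon and Nenna \cite{CMN} proved such a theorem for \emph{Sticky-reflected Brownian Motion with boundary diffusion} (SBM) in a half-space.
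This process is a standard Brownian motion in the interior, but it spends a positive amount of time on the boundary, along which it diffuses with coefficient $a>0$.
They found a transition at $a=1$.
If $a>1$, kinetic energy is divided by $a$ along the boundary.
If $a\le1$, the rate function is the Euclidean one, so that different diffusions share the same intrinsic distance, as in Sturm's examples \cite{Sturm}.
For the related gradient flows, see \cite{CMS,BMRvR}.

The proof in \cite{CMN}, which is the only one we know of, goes from the static to the dynamic level.
It computes the transition kernel from the joint law of one-dimensional sticky Brownian motion and its local time \cite{CM}, and obtains an LDP at a fixed time by Laplace estimates.
It then proves lower semicontinuity of the action, solves the geodesic problem, and reaches path space through time slicing, the Dawson-G\"artner theorem and exponential tightness.

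Here we prove the same theorem directly on path space, and none of these steps is needed.
We use only the stochastic differential equation, the Markov property, and four textbook facts about ordinary Brownian motion.
There are two main points.
\begin{enumerate}
\item
Up to an error of order $\eps$, the slowed-down process is a continuous function of a Brownian path and of the time spent on the boundary.
The latter ranges over a compact set of functions, and this transfers Schilder's upper bound to SBM for all closed sets at once.
\item
A small normal drift, whose cost is negligible, makes the process spend either almost all or almost none of its time on the boundary.
This gives the lower bound along a straight segment, and hence along every path.
\end{enumerate}
Lower semicontinuity of the action and the static LDP come out as consequences.

Several ingredients are borrowed.
The description of sticky Brownian motion by a time change goes back to It\^o and McKean \cite{IM}, and the tangential component is already written as a time change in \cite[Section 4]{CMN}.
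For diffusions with discontinuous coefficients, Chiang and Sheu \cite{CS} study the path jointly with an occupation time, while Kulik and Sobolieva \cite{KSo} combine time changes with one-sided contraction principles.
Our upper bound is in the spirit of these two works; for general upper bounds with discontinuous coefficients see also \cite{DEW}.
The lower bound starts from the usual Cameron-Martin shift.
Cutting a path at its first and last visits to the boundary is taken from \cite[Section 6]{CMN}, and so are the optimal paths of Section~\ref{sec:static}.

\medskip
Section~\ref{sec:SBM} introduces the process and its time change, and Section~\ref{sec:heuristics} explains the idea of the proof.
The sample path LDP, Theorem~\ref{theo:dynamic}, is proved in Section~\ref{sec:dynamic}.
In Section~\ref{sec:static} we deduce the static LDP with its explicit cost, Theorem~\ref{theo:static}.

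%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sticky-reflected Brownian Motion as a time change}
\label{sec:SBM}

Let $D=(0,\infty)\times\R^{d-1}$ and $\Gamma=\partial D$.
We split a point $x=(x_1,x')$ into its horizontal and vertical parts and put $\e=(1,0,\dots,0)$.
All path spaces carry the uniform norm $\|\cdot\|$.
Fix $a>0$ and $\theta>0$, and set
$$
A\coloneqq a-1,\qquad b\coloneqq\max\{a,1\}.
$$
SBM started from $x\in\bD$ is the $\bD$-valued weak solution of
\begin{equation}
\label{eq:SDE}
\begin{cases}
\rd X^1_t=\ind_D(X_t)\,\rd B^1_t+\theta\ind_\Gamma(X_t)\,\rd t,\\
\rd X'_t=\big[\ind_D(X_t)+\sqrt a\,\ind_\Gamma(X_t)\big]\rd B'_t,\\
X_0=x,
\end{cases}
\end{equation}
where $B=(B^1,B')$ is a standard Brownian motion in $\R^d$.
The solution exists, is unique in law, and defines a Markov family $(\PP_x)_{x\in\bD}$, see \cite[\S IV.7]{IW}.
We write $R^\eps_x$ for the law on $\Omega=C([0,1];\bD)$ of $X^\eps_t\coloneqq X_{\eps t}$.

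Let $\cW$ be the space of continuous paths $w:[0,b]\to\R^d$ with $w_0=0$.
Put $S(w)=\frac12\int_0^b|\dot w_s|^2\rd s$ if $w\in H^1$, and $S(w)=+\infty$ otherwise.
If $W$ is a standard Brownian motion in $\R^d$, we view $W^\eps_s\coloneqq W_{\eps s}$ as a random element of $\cW$.
The four classical facts we need are the following.
\begin{itemize}
\item[(F1)]
\emph{Knight's theorem} \cite[\S V.1]{RY}.
Let $M^1,\dots,M^d$ be continuous local martingales starting from $0$, with $\langle M^i,M^j\rangle=0$ for $i\ne j$.
On an extension of the probability space there is a standard Brownian motion $W$ in $\R^d$ such that $M^i_t=W^i(\langle M^i\rangle_t)$ for all $i$ and $t$.
\item[(F2)]
\emph{Schilder's upper bound} \cite[\S 5.2]{DZ}.
The sublevel sets of $S$ are compact, and for every closed $G\subset\cW$ we have $\limsup_{\eps\to0}\eps\log\PP(W^\eps\in G)\le-\inf_GS$.
\item[(F3)]
\emph{The Cameron-Martin formula} \cite[\S 3.5]{KS}.
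If $w_s=u\min\{s,s_0\}$ with $u\in\R^d$ and $s_0\in[0,b]$, then for every Borel set $G\subset\cW$
$$
\PP(W^\eps-w\in G)=\EE\Big[\ind_G(W^\eps)\exp\Big(-\frac{S(w)+u\cdot W^\eps_{s_0}}{\eps}\Big)\Big].
$$
\item[(F4)]
\emph{Staying above a line} \cite[\S 3.5.C]{KS}.
For $p,q>0$,
$$
\PP\big(W^1_s\ge-ps-q\text{ for all }s\ge0\big)=1-e^{-2pq}.
$$
\end{itemize}

Let $O_t=\int_0^t\ind_\Gamma(X_s)\rd s$.
The martingale parts of the $d$ coordinates in \eqref{eq:SDE} are pairwise orthogonal.
The first has bracket $t-O_t$ and the others have bracket $t+AO_t$.
Let $W$ be the Brownian motion given by (F1), and let
$$
O^\eps_t\coloneqq\frac1\eps O_{\eps t}=\int_0^t\ind_\Gamma(X^\eps_s)\,\rd s .
$$
Then, $\PP_x$-almost surely, for all $t\in[0,1]$
\begin{equation}
\label{eq:clocks}
\boxed{
\begin{aligned}
X^{\eps,1}_t&=x_1+W^{\eps,1}(t-O^\eps_t)+\eps\theta O^\eps_t,\\
(X^\eps_t)'&=x'+(W^\eps)'(t+AO^\eps_t).
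\end{aligned}}
\end{equation}
We call $t-O^\eps_t$ and $t+AO^\eps_t$ the horizontal and vertical clocks.
Both take values in $[0,b]$.
The identity \eqref{eq:clocks} will only be used path by path, so the joint law of $W^\eps$ and $O^\eps$ plays no role.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heuristics and the main obstruction}
\label{sec:heuristics}

This section is informal and is not used in the proofs.
One would like to apply the contraction principle to \eqref{eq:clocks}.
The obstruction is the factor $\eps$ in front of $O^\eps_t$: changing $W^\eps$ by an amount of order $\eps$ can change the clocks by an amount of order one.

For the upper bound we ignore how $O^\eps$ depends on $W^\eps$, and remember only that it does not grow in the interior.
Both clocks then run at speed $1$ in $D$ and at speed at most $b$ on $\Gamma$.
Following a velocity $v$ therefore costs at least $|v|^2/2$ per unit time in $D$, and at least $|v|^2/(2b)$ on $\Gamma$.

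For the lower bound the same sensitivity helps.
Suppose that we wish to follow a segment in $\Gamma$, and let $\eta>0$ be small.
If $W^{\eps,1}$ has drift $-\eta$, the constraint $X^{\eps,1}\ge0$ nearly stops the horizontal clock, so the vertical clock runs at speed about $a$.
If $W^{\eps,1}$ has drift $+\eta$, then by (F4) it stays above $-\eps\theta\eta$ with a probability that does not vanish as $\eps\to0$.
In that event $O^\eps\le\eta$, and the vertical clock runs at speed about $1$.
Either drift costs only $O(\eta^2)$, so we may select the faster of the two speeds.
This explains the coefficient $b=\max\{a,1\}$ and the transition at $a=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sample path Large Deviation Principle}
\label{sec:dynamic}

Let $\kappa=1$ in $D$ and $\kappa=b$ on $\Gamma$.
The action of $\omega\in\Omega$ is
$$
\uC(\omega)\coloneqq
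\begin{cases}
\displaystyle\int_0^1\frac{|\dot\omega_t|^2}{2\kappa(\omega_t)}\,\rd t&\text{if }\omega\in H^1,\\[2mm]
+\infty&\text{otherwise.}
\end{cases}
$$
Set $\uC_x(\omega)=\uC(\omega)$ if $\omega_0=x$, and $\uC_x(\omega)=+\infty$ otherwise.
This is the rate function of \cite{CMN}.
(Requiring the velocity to be tangent on $\Gamma$, as is done there for $a>1$, changes nothing, since $\dot\omega^1=0$ a.e.\ on $\{\omega^1=0\}$.)
The following is \cite[Theorem 7.1]{CMN}.

\begin{theo}
\label{theo:dynamic}
Let $a,\theta>0$ and $x\in\bD$.
Then $\uC_x$ has compact sublevel sets in $\Omega$ and, for the uniform topology,
$$
\boxed{R^\eps_x\underset{\eps\to0}{\asymp}\exp\Big(-\frac1\eps\uC_x(\omega)\Big).}
$$
That is, for all closed $F\subset\Omega$ and open $U\subset\Omega$,
$$
\limsup_{\eps\to0}\eps\log R^\eps_x(F)\le-\inf_F\uC_x,
\qquad
\liminf_{\eps\to0}\eps\log R^\eps_x(U)\ge-\inf_U\uC_x .
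$$
\end{theo}

We prepare the proof with three lemmas.
The first is an upper bound with an auxiliary rate function, which will turn out to equal $\uC_x$ on $\Omega$.

\begin{lem}
\label{lem:upper}
There is a function $J:C([0,1];\R^d)\to[0,\infty]$ with compact sublevel sets such that $J\ge\uC_x$ on $\Omega$ and
$$
\limsup_{\eps\to0}\eps\log R^\eps_x(F)\le-\inf_FJ\qquad\text{for all closed }F\subset\Omega.
$$
\end{lem}

\begin{proof}
Let $\cK$ be the set of nondecreasing $1$-Lipschitz functions $o:[0,1]\to\R$ with $o_0=0$.
It is compact by the Arzel\`a-Ascoli theorem.
Define a continuous map $\Phi:\cW\times\cK\to C([0,1];\R^d)$ and a set $\cZ\subset\cW\times\cK$ by
\begin{gather*}
\Phi(w,o)_t\coloneqq x+\big(w^1(t-o_t),\,w'(t+Ao_t)\big),\\
\cZ\coloneqq\big\{(w,o):\ o_s=o_t\text{ whenever }\Phi(w,o)^1>0\text{ on }[s,t]\big\}.
\end{gather*}
The set $\cZ$ is closed, because positivity on a compact interval is preserved by small uniform perturbations.
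By \eqref{eq:clocks} we have $\Phi(W^\eps,O^\eps)=X^\eps-\eps\theta O^\eps\e$.
In particular $X^\eps_t\in D$ whenever $\Phi(W^\eps,O^\eps)^1_t>0$, and therefore
\begin{equation}
\label{eq:inZ}
(W^\eps,O^\eps)\in\cZ,\qquad\|X^\eps-\Phi(W^\eps,O^\eps)\|\le\eps\theta .
\end{equation}
Put
$$
J(\omega)\coloneqq\inf\big\{S(w):\ (w,o)\in\cZ,\ \Phi(w,o)=\omega\big\}.
$$
The sets $\cZ\cap(\{S\le\lambda\}\times\cK)$ are compact.
Hence the infimum is attained when finite, and the sublevel sets of $J$, being the images of these sets under $\Phi$, are compact.

Let $F^\delta$ be the closed $\delta$-neighbourhood of $F$ in $C([0,1];\R^d)$, and let $G$ be the projection of $\cZ\cap\Phi^{-1}(F^\delta)$ onto $\cW$.
Since $\cK$ is compact, $G$ is closed.
If $\eps\theta\le\delta$, then $X^\eps\in F$ implies $W^\eps\in G$ by \eqref{eq:inZ}.
Thus (F2) gives
$$
\limsup_{\eps\to0}\eps\log R^\eps_x(F)\le-\inf_GS=-\inf_{F^\delta}J .
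$$
As $\delta\to0$ we have $\inf_{F^\delta}J\to\inf_FJ$, since $F$ is closed and $J$ has compact sublevel sets.

It remains to compare $J$ with $\uC_x$.
Let $\omega=\Phi(w,o)\in\Omega$ with $(w,o)\in\cZ$ and $S(w)<\infty$.
Each coordinate has the form $\omega^i_t=x_i+w^i(\tau_t)$, where $\tau_t$ is $t-o_t$ or $t+Ao_t$.
Since $\dot o_t=0$ when $\omega_t\in D$, in both cases $0\le\dot\tau_t\le\kappa(\omega_t)$ a.e.
The monotone change of variables $s=\tau_t$ shows that $\omega^i$ is absolutely continuous with $\dot\omega^i_t=\dot w^i(\tau_t)\dot\tau_t$, and that
$$
\int_0^1\frac{|\dot\omega^i_t|^2}{\kappa(\omega_t)}\,\rd t
\le\int_0^1|\dot w^i(\tau_t)|^2\,\dot\tau_t\,\rd t
\le\int_0^b|\dot w^i_s|^2\,\rd s .
$$
Summing over $i$ and noting that $\omega_0=x$, we get $\uC_x(\omega)\le S(w)$.
\end{proof}

The second lemma is the lower bound along a segment.
A segment in $\bD$ either lies in $\Gamma$ or meets $\Gamma$ at most at an endpoint, so $\kappa$ is constant along it away from the endpoints.

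\begin{lem}
\label{lem:segment}
Let $0<T\le1$, let $\gamma_t=z+tv$, $t\in[0,T]$, be a segment in $\bD$, and let $m$ be the value of $\kappa(\gamma_t)$ for $0<t<T$.
For every $\delta>0$ there is $r\in(0,\delta]$ such that
$$
\liminf_{\eps\to0}\ \eps\log\inf_{y\in\bD,\ |y-z|\le r}\PP_y\Big(\sup_{t\le T}|X^\eps_t-\gamma_t|\le\delta\Big)\ge-\frac{T|v|^2}{2m}-\delta .
$$
\end{lem}

\begin{proof}
Let $\eta\in(0,1)$ be small, and assume that $|y-z|\le\eta^2$ and $\eps\theta\le\eta^2$.
Either $m=1$, or $m=a>1$ and $\gamma$ lies in $\Gamma$.
Accordingly we set
$$
u\coloneqq
\begin{cases}
v+\eta\e&\text{if }m=1,\\
v/a-\eta\e&\text{if }m>1,
\end{cases}
\qquad\qquad
w_s\coloneqq u\min\{s,mT\}.
$$
Consider the event $E\coloneqq\{W^\eps-w\in G_\eps\}$, where
$$
G_\eps\coloneqq\big\{f\in\cW:\ \|f\|\le\eta^2\ \text{ and }\ f^1_s\ge-\eta s-\eps\theta\eta\ \text{ for all }s\big\}.
$$
By (F3), and then (F4) with $p=\eta/\eps$ and $q=\eps\theta\eta$,
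\begin{equation}
\label{eq:probE}
\PP_y(E)\ge\exp\Big(-\frac{S(w)+|u|\eta^2}{\eps}\Big)\Big[1-e^{-2\theta\eta^2}-\PP\big(\|W^\eps\|>\eta^2\big)\Big].
\end{equation}
The right-hand side does not depend on $y$, and the bracket has a positive limit as $\eps\to0$.
We now use \eqref{eq:clocks}, with starting point $y$, to locate the clocks on the event $E$.
\begin{enumerate}
\item
Suppose that $m=1$.
We claim that
\begin{equation}
\label{eq:above}
y_1+W^{\eps,1}_s\ge-\eps\theta\eta\qquad\text{for all }s\in[0,T].
\end{equation}
If $v_1\ge0$, this follows from $y_1\geq 0$, $w^1_s\ge\eta s$ and the second condition in $G_\eps$.
If $v_1<0$, then $z_1\ge-v_1T>0$, and the first condition in $G_\eps$ gives
$$
y_1+W^{\eps,1}_s\ge z_1+(v_1+\eta)s-2\eta^2\ge\min\{z_1,\eta T\}-2\eta^2,
$$
which is positive for small $\eta$.
This proves \eqref{eq:above}.
Consequently, at any time $t\le T$ with $X^\eps_t\in\Gamma$,
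$$
\eps\theta O^\eps_t=-y_1-W^{\eps,1}(t-O^\eps_t)\le\eps\theta\eta .
$$
Since $O^\eps$ grows only at such times, $O^\eps_T\le\eta$.
Hence both clocks are within $b\eta$ of $mt=t$ on $[0,T]$.
\item
Suppose that $m=a>1$.
Then $z_1=v_1=0$ and $w^1_s=-\eta s$ on $[0,T]$, so for $t\le T$
$$
0\le X^{\eps,1}_t\le3\eta^2-\eta\,(t-O^\eps_t).
$$
Thus $|X^{\eps,1}_t-\gamma^1_t|\le3\eta^2$ and $t-O^\eps_t\le3\eta$.
The vertical clock equals $at-A(t-O^\eps_t)$, and is therefore within $3b\eta$ of $mt$.
\end{enumerate}
On $E$ we have $\|W^\eps-w\|\le\eta^2$.
Moreover $w$ is $(|v|+1)$-Lipschitz, and $|w_{mt}-tv|\le b\eta$ for $t\le T$.
Inserting these bounds into \eqref{eq:clocks}, we find in both cases that
$$
\sup_{t\le T}|X^\eps_t-\gamma_t|\le K\eta\qquad\text{on }E,
$$
with $K$ depending only on $a$ and $v$.
Finally,
$$
S(w)+|u|\eta^2=\frac{mT|u|^2}2+|u|\eta^2\xrightarrow[\eta\to0]{}\frac{T|v|^2}{2m}.
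$$
The lemma follows from \eqref{eq:probE} by fixing $\eta$ small enough and taking $r=\eta^2$.
\end{proof}

The third lemma reduces general paths to polygonal ones, that is, to continuous paths made of finitely many affine pieces.

\begin{lem}
\label{lem:polygon}
Every $\omega\in H^1(0,1;\bD)$ is a uniform limit of polygonal paths $\gamma\in\Omega$ with $\gamma_0=\omega_0$ and $\uC(\gamma)\le\uC(\omega)$.
\end{lem}

\begin{proof}
Divide $[0,1]$ into $n$ equal closed intervals.
If $\omega$ visits $\Gamma$ during one of them, subdivide it further at the first and last such visits.
Let $\gamma$ interpolate $\omega$ linearly on the resulting partition.
Then $\gamma\to\omega$ uniformly as $n\to\infty$.

Let $[s,t]$ be an interval of the partition.
Either $\omega_s,\omega_t\in\Gamma$, and then $\kappa(\gamma)=b\ge\kappa(\omega)$ on $(s,t)$, or $\omega$ stays in $D$ on $(s,t)$, and then $\kappa(\gamma)\ge1=\kappa(\omega)$ there.
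In both cases Jensen's inequality $\int_s^t|\dot\gamma|^2\le\int_s^t|\dot\omega|^2$ shows that the action of $\gamma$ on $[s,t]$ is at most that of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dynamic}]
The upper bound is contained in Lemma~\ref{lem:upper}.

\medskip
\noindent\textbf{\underline{Step 1: the lower bound.}}
Let $U\subset\Omega$ be open and let $\omega\in U$ satisfy $\uC_x(\omega)<\infty$.
By Lemma~\ref{lem:polygon}, $U$ contains a polygonal path $\gamma$ with $\gamma_0=x$ and $\uC(\gamma)\le\uC(\omega)$.
Let $0=t_0<\dots<t_N=1$ be its nodes, and take $\delta>0$ so small that $U$ contains the closed ball of $\Omega$ with centre $\gamma$ and radius $\delta$.

Put $r_N=\delta$.
For $j=N,\dots,1$ in turn, apply Lemma~\ref{lem:segment} to the $j$-th segment with $r_j$ in place of $\delta$, and call $r_{j-1}\le r_j$ the resulting radius.
If $X^\eps$ stays within $r_j$ of $\gamma$ on $[t_{j-1},t_j]$, then $X^\eps_{t_j}$ is one of the starting points allowed for the next segment.
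The Markov property at $t_1,\dots,t_{N-1}$ therefore gives
$$
\liminf_{\eps\to0}\eps\log R^\eps_x(U)\ge-\uC(\gamma)-\sum_{j=1}^Nr_j\ge-\uC_x(\omega)-N\delta .
$$
Let $\delta\to0$ with $\gamma$ fixed, and then optimize over $\omega\in U$.

\medskip
\noindent\textbf{\underline{Step 2: compact sublevel sets.}}
Fix $\omega\in\Omega$ and $\delta>0$.
Apply Step 1 to the open ball of $\Omega$ with centre $\omega$ and radius $\delta$, and Lemma~\ref{lem:upper} to the closed ball.
This gives
$$
\inf\big\{J(\tilde\omega):\ \|\tilde\omega-\omega\|\le\delta\big\}\le\uC_x(\omega).
$$
Since $J$ is lower semicontinuous, letting $\delta\to0$ yields $J(\omega)\le\uC_x(\omega)$.
Hence $\uC_x=J$ on the closed set $\Omega$, and the sublevel sets of $\uC_x$ are compact.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Static Large Deviation Principle and the cost function}
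\label{sec:static}

We finish by recovering \cite[Theorem 5.1]{CMN}, together with the variational formula for the cost in \cite[Theorem 6.1]{CMN}.
For $a>1$ let
$$
\cone\coloneqq\Big\{(x,y)\in\bD^2:\ \sqrt A\,|y'-x'|\le x_1+y_1+2\sqrt{a\,x_1y_1}\Big\}.
$$

\begin{theo}
\label{theo:static}
For every $x\in\bD$, the laws $\rho^\eps_x$ of $X_\eps$ under $\PP_x$ satisfy the LDP
$$
\boxed{\rho^\eps_x(\rd y)\underset{\eps\to0}{\asymp}\exp\Big(-\frac1\eps c(x,y)\Big)}
$$
on $\bD$, with good rate function $c(x,y)=\min\{\uC(\omega):\ \omega_0=x,\ \omega_1=y\}$.
Explicitly,
\begin{equation}
\label{eq:cost}
c(x,y)=
\begin{cases}
\dfrac1{2a}\Big(\sqrt A\,(x_1+y_1)+|y'-x'|\Big)^2&\text{if }a>1\text{ and }(x,y)\notin\cone,\\[2mm]
\dfrac12|x-y|^2&\text{otherwise,}
\end{cases}
\end{equation}
and $c$ is symmetric and continuous.
\end{theo}

\begin{proof}
The map $\omega\mapsto\omega_1$ is continuous, so the first assertion follows from Theorem~\ref{theo:dynamic} by the contraction principle \cite[Theorem 4.2.1]{DZ}.
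If $a\le1$, then $\kappa\equiv1$ and \eqref{eq:cost} follows from Jensen's inequality.

Let $a>1$, and put $h=x_1+y_1$ and $k=|y'-x'|$.
Define the length of $\omega\in H^1(0,1;\bD)$ by
$$
\ell(\omega)\coloneqq\int_0^1\frac{|\dot\omega_t|}{\sqrt{\kappa(\omega_t)}}\,\rd t .
$$
We have $\uC\ge\ell^2/2$, with equality for a polygonal path parametrized so that the integrand is constant.
It is therefore enough to find the least length of a path from $x$ to $y$, and to check that a polygonal path attains it.

The straight segment has length at most $|x-y|$, and every path avoiding $\Gamma$ has length at least $|x-y|$.
To handle the other paths, define $\alpha\in(0,\pi/2)$ by $\sin\alpha=1/\sqrt a$, so that $\tan\alpha=1/\sqrt A$.
For every $\beta\in[0,\alpha]$,
$$
\frac{|\dot\omega_t|}{\sqrt{\kappa(\omega_t)}}\ge|\dot\omega^1_t|\cos\beta+|\dot\omega'_t|\sin\beta\qquad\text{for a.e. }t.
$$
In $D$ this is the Cauchy-Schwarz inequality, and on $\Gamma$ it holds because $\dot\omega^1_t=0$ a.e.\ there.
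Integrating, we obtain
\begin{equation}
\label{eq:calibration}
\ell(\omega)\ge h\cos\beta+k\sin\beta\qquad\text{for every path from $x$ to $y$ that meets }\Gamma.
\end{equation}
\begin{itemize}
\item
If $\sqrt A\,k\le h$, then $(x,y)\in\cone$, and $(h,k)=\sqrt{h^2+k^2}\,(\cos\beta,\sin\beta)$ for some $\beta\in[0,\alpha]$.
With this choice, \eqref{eq:calibration} gives $\ell(\omega)\ge\sqrt{h^2+k^2}\ge|x-y|$.
The least length is thus $|x-y|$, attained by the straight segment.
\item
If $\sqrt A\,k>h$, the choice $\beta=\alpha$ gives $\ell(\omega)\ge\ell_\Gamma\coloneqq(\sqrt A\,h+k)/\sqrt a$.
Let $\nu=(y'-x')/k$.
The polygonal path with vertices
\begin{equation}
\label{eq:broken}
x,\qquad\big(0,\,x'+x_1\nu/\sqrt A\big),\qquad\big(0,\,y'-y_1\nu/\sqrt A\big),\qquad y
\end{equation}
has length $h\sqrt{a/A}+(k-h/\sqrt A)/\sqrt a=\ell_\Gamma$.
The least length is thus $\min\{|x-y|,\ell_\Gamma\}$, attained by the straight segment or by \eqref{eq:broken}.
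Since $|x-y|^2=h^2+k^2-4x_1y_1$, we have
\begin{equation}
\label{eq:compare}
a\big(|x-y|^2-\ell_\Gamma^2\big)=\big(\sqrt A\,k-h\big)^2-4a\,x_1y_1,
\end{equation}
and so $\ell_\Gamma<|x-y|$ exactly when $(x,y)\notin\cone$.
\end{itemize}
This proves \eqref{eq:cost}, which is symmetric in $x$ and $y$.
The algebraic identity \eqref{eq:compare} also shows that the two expressions in \eqref{eq:cost} agree when equality holds in the definition of $\cone$, so $c$ is continuous.
\end{proof}

If $x_1y_1>0$ and equality holds in the definition of $\cone$, the straight segment and the path \eqref{eq:broken} are two distinct minimizers.
The uniqueness of geodesics stated in \cite[Theorem 6.1]{CMN} must therefore exclude these pairs.
This affects neither large deviation principle.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BMRvR}
M.~Bormann, L.~Monsaingeon, D.~R.~M. Renger, and M.~von Renesse.
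A gradient flow that is none: heat flow with Wentzell boundary condition.
arXiv:2506.22093, 2025.

\bibitem{CM}
J.-B. Casteras and L.~Monsaingeon.
Trivariate distribution of sticky Brownian motion.
Preprint, 2023.

\bibitem{CMN}
J.-B. Casteras, L.~Monsaingeon, and L.~Nenna.
Large deviations for sticky-reflecting Brownian motion with boundary diffusion.
arXiv:2501.11394, version of January 2025.

\bibitem{CMS}
J.-B. Casteras, L.~Monsaingeon, and F.~Santambrogio.
Sticky-reflecting diffusion as a Wasserstein gradient flow.
\emph{J. Math. Pures Appl.}, 199, 2025.

\bibitem{CS}
T.-S. Chiang and S.-J. Sheu.
Large deviation of diffusion processes with discontinuous drift and their occupation times.
\emph{Ann. Probab.}, 28:140--165, 2000.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}.
Springer, 2nd edition, 1998.

\bibitem{DEW}
P.~Dupuis, R.~S. Ellis, and A.~Weiss.
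Large deviations for Markov processes with discontinuous statistics, I: general upper bounds.
\emph{Ann. Probab.}, 19:1280--1297, 1991.

\bibitem{IW}
N.~Ikeda and S.~Watanabe.
\emph{Stochastic Differential Equations and Diffusion Processes}.
North-Holland, 2nd edition, 1989.

\bibitem{IM}
K.~It\^o and H.~P. McKean.
Brownian motions on a half line.
\emph{Illinois J. Math.}, 7:181--231, 1963.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}.
Springer, 2nd edition, 1991.

\bibitem{KSo}
A.~Kulik and D.~Sobolieva.
Large deviation principle for one-dimensional SDEs with discontinuous coefficients.
\emph{Mod. Stoch. Theory Appl.}, 3(2):145--164, 2016.

\bibitem{Leonard}
C.~L\'eonard.
From the Schr\"odinger problem to the Monge-Kantorovich problem.
\emph{J. Funct. Anal.}, 262:1879--1920, 2012.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
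Springer, 3rd edition, 1999.

\bibitem{Sturm}
K.-T. Sturm.
Is a diffusion process determined by its intrinsic metric?
\emph{Chaos Solitons Fractals}, 8:1855--1860, 1997.

\bibitem{Varadhan}
S.~R.~S. Varadhan.
Diffusion processes in a small time interval.
\emph{Comm. Pure Appl. Math.}, 20:659--685, 1967.

\end{thebibliography}

\end{document}
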